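\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\deq}{\mathrel{\dot\approx}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\CSU}{\mathrm{CSU}}

\title{Superposition Modulo Arbitrary Equational Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superposition modulo an equational theory $E$ is usually based on a reduction
order that is total on ground terms modulo $E$. For many theories, including
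semilattices, groups, rings, and lattices, no such order exists. We present a
superposition calculus that is refutationally complete modulo every equational
theory. It restricts inferences to maximal sides of maximal or selected
literals, needs no congruence rule for uninterpreted symbols, and has a
redundancy criterion that supports demodulation and subsumption. Its order
need not be monotonic in the theory symbols, and every ground-total reduction
order induces a suitable one, whatever the theory. The construction adapts the
treatment of nonmonotonic orders in $\lambda$-free higher-order superposition.
\end{abstract}

\section{Introduction}

Some equations are better built into a theorem prover than given to it as
clauses. Following Plotkin~\cite{Plo72}, one fixes a theory $E$, identifies
terms that are equal modulo $E$, and replaces syntactic unification by
$E$-unification. We would like to do this for any $E$ while retaining what makes
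superposition~\cite{BG94} effective: order restrictions and simplification.

For associativity and commutativity (AC), this is well understood
\cite{BG95,NR97}, and several calculi cover whole classes of theories
\cite{Wer92,Vig96,KL21}. They assume a well-founded monotonic order that is
total on ground terms modulo $E$. This assumption often fails. Suppose
$\cst a\succ\cst b$. If a variable occurs on only one side of an axiom, as in
$x\cdot 0\eq 0$, then monotonicity orders two equal terms:
$\cst a\cdot 0\succ\cst b\cdot 0$. If $+$ is idempotent, it yields the infinite
chain
\[
\cst a=\cst a+\cst a\succ\cst a+\cst b\succ(\cst a+\cst b)+\cst b\succ\cdots
\]
Thus groups, rings, lattices, Boolean algebras, and idempotent semigroups are
all excluded.

There are two established ways around the obstacle. We can state congruence
explicitly for all symbols, which abandons the main advantage of
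paramodulation. Or we can exploit the structure of a particular theory,
typically a presentation that is convergent modulo AC
\cite{Mar96,Stu00,Wal02,GN04}. The general problem was one motivation for the
work of Bofill, Godoy, Nieuwenhuis, and Rubio on nonmonotonic orders
\cite{BGNR03}. Their calculus, however, has no built-in theory, and it
paramodulates into both sides of equations. To our knowledge, it has remained
open whether there is a complete superposition calculus modulo an arbitrary
theory.

We give such a calculus. The guiding idea comes from Bentkamp, Blanchette,
Cruanes, and Waldmann~\cite{BBCW21}, whose orders on $\lambda$-free higher-order
terms are compatible with some contexts only. They superpose at the well-behaved
\emph{green} positions and add an inference rule for the other contexts. To
protect the conclusions of that rule, they define redundancy in a logic that
lacks the corresponding congruence. We apply this plan with the theory symbols
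in the role of the troublesome contexts (Sections~\ref{sec:logic}
and~\ref{sec:calculus}). For each of the theories in the table of
Section~\ref{sec:logic}, the additional rule needs at most three contexts.

Two difficulties are new. First, the subterms of a term are not invariant
modulo $E$. They can be merged or canceled, so that rewriting one occurrence of
a subterm, or reducing the value of a variable, can make a clause larger.
Second, we must rewrite uninterpreted terms \emph{below} theory symbols, where
the order is not monotonic. We address both by treating a rewrite step as an
idempotent homomorphism that acts on a whole clause. The congruence that
justifies such a step is recovered during the completeness proof, one term at a
time (Section~\ref{sec:completeness}).

Our result concerns completeness. We have not implemented the calculus, and it
inherits the cost of $E$-unification. Where a dedicated calculus exists, that
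calculus can be expected to prune more.

\section{Logic}
\label{sec:logic}

We work in clausal first-order logic with equality and a single sort.

\subsection{Syntax}

The signature is partitioned into \emph{theory symbols} and \emph{free symbols}.
We require at least one free constant. A \emph{theory term} consists of theory
symbols and variables. It is \emph{linear} if no variable occurs twice. We fix
a set $E$ of equations between theory terms. We assume only that $E$ does not
entail $x\eq y$; otherwise all its models are singletons and there is nothing
to solve. A nonvariable term is \emph{free-headed} or \emph{theory-headed}
according to its root symbol.

A literal $u\deq v$ is an unordered equation $u\eq v$ or disequation
$u\noteq v$, with \emph{sides} $u$ and $v$. A clause is a finite multiset of
literals, and $\bot$ is the empty clause. We write $C|_q$ for the subterm at
position $q$ of a clause $C$. A position is \emph{covered} if it is an immediate
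argument of a theory symbol. Otherwise it is a side or an immediate argument of
a free symbol, and we call it \emph{exposed}. A variable is \emph{covered in
$C$} if it occurs at some covered position of $C$. For example, if $+$ is a
theory symbol and $\cst f$ is free, then $x$ and $y$ both lie below a theory
symbol in $\cst f(x)+y$, but only $y$ is covered.

A \emph{theory context} is a theory term with exactly one occurrence of a
special variable $\Box$. A \emph{context basis} is a set $\K$ of theory contexts
such that every theory context is $E$-equal either to $\Box$ or to a member of
$\K$ whose other variables are instantiated by theory terms without $\Box$. The
set of all theory contexts is always a basis. Often a finite one exists, as
an induction on contexts shows:
\begin{center}
\begin{tabular}{ll}
\toprule
Theory & Context basis\\
\midrule
AC, semilattices, exclusive or & $\Box+y$\\
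semigroups, idempotent semigroups & $x\cdot\Box,\quad \Box\cdot y,\quad x\cdot\Box\cdot y$\\
groups, abelian groups & $x\cdot\Box\cdot y,\quad x\cdot\Box^{-1}\cdot y$\\
commutative or Boolean rings with unit & $\Box\cdot x+y$\\
bounded distributive lattices & $(\Box\sqcap x)\sqcup y$\\
\bottomrule
\end{tabular}
\end{center}
We fix a context basis $\K$.

\subsection{Semantics}

A clause set is \emph{$E$-satisfiable} if it has a model that also satisfies $E$.
Let $\T$ be the algebra of ground terms modulo $E$. It is initial: it has a
unique homomorphism into every model of $E$. We call its elements
\emph{values}. A value is \emph{free} if it has the form $f(\bar u)$ for a free
symbol $f$. The other values are \emph{theory values}.

An \emph{assignment} $\theta$ maps variables to values, and $u\theta$ denotes
the resulting value of a term $u$. A \emph{ground clause} is a clause whose sides
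are values. The set of ground instances $C\theta$ of clauses $C\in N$ is
$\G(N)$. An equivalence relation $\sim$ on $\T$ makes $u\eq v$ true if
$u\sim v$, and this determines the truth of all ground clauses. If $\sim$ is a
congruence that makes $\G(N)$ true, then $\T/{\sim}$ is a model of $E$ and $N$.

The next lemma is familiar from the combination of unification algorithms
\cite{BS98}.

\begin{lemma}\label{lem:free}
\textup{(a)} If $f,f'$ are free symbols and $f(\bar u)=f'(\bar v)$ in $\T$, then
$f=f'$ and $\bar u=\bar v$.
\textup{(b)} If $p$ is a theory term, $\bar a$ are free values, and $p(\bar a)$
is free, then $p(\bar a)=a_i$ for some $i$.
\end{lemma}
\begin{proof}
Let $F(X)$ be the free $E$-algebra on $X$ over the theory symbols. For nonempty
$X\subseteq Y$, it is a subalgebra of $F(Y)$. Let $A_0$ consist of the free
constants, and let $A_{n+1}$ consist of the formal expressions $f(\bar u)$ with
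$f$ free and $\bar u$ in $F(A_n)$. Put $A=\bigcup_n A_n$. Interpreting each free
symbol by the formation of such expressions makes $F(A)$ a term-generated model
of $E$. By recursion on $n$, it has a homomorphism into every model of $E$.
Hence it is isomorphic to $\T$, with $A$ as the set of free values. Since $E$
does not entail $x\eq y$, distinct generators are distinct in $F(A)$, which gives
(a). If (b) failed, $E$ would entail an equation $x\eq p(\bar y)$ with $x$ not
among $\bar y$, and hence also $x\eq y$.
\end{proof}

\section{The Calculus}
\label{sec:calculus}

Besides $E$ and $\K$, the calculus has two parameters: an order on values and a
selection function.

\subsection{The Term Order}

For tuples of equal length, $\bar u\succeq\bar v$ means that $u_i\succeq v_i$ for
all $i$, and $\bar u\succ\bar v$ means that in addition $\bar u\ne\bar v$.

\begin{definition}[Admissible order]
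A well-founded total order $\succ$ on $\T$ is \emph{admissible} if the following
hold:
\begin{enumerate}
\item[(O1)] For every free symbol $f$, we have $f(\bar u)\succ u_i$ for all $i$,
and $\bar u\succ\bar v$ implies $f(\bar u)\succ f(\bar v)$.
\item[(O2)] Every theory value $u$ can be written as $p(\bar a)$, for a linear
theory term $p$ and free values $a_1,\dots,a_n\prec u$ with $n\ge0$, such that
$\bar a\succ\bar v$ implies $u\succ p(\bar v)$.
\end{enumerate}
\end{definition}

Condition (O2) asks for monotonicity in just one way of writing $u$. We fix one
for each theory value and call $a_1,\dots,a_n$ its \emph{children}. The children
of a free value $f(\bar u)$ are the $u_i$. The \emph{green subvalues} of a value
are the value itself and the green subvalues of its children.

A ground-total simplification order modulo $E$ is admissible, if there is one.
The following construction always works.

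\begin{lemma}\label{lem:order}
Let $>$ be a reduction order on terms that is total on ground terms, and let
$\min u$ be the $>$-least ground term with value $u$. Define $u\succ v$ by
$\min u>\min v$. Then $\succ$ is admissible.
\end{lemma}
\begin{proof}
The order is clearly total and well founded. Recall that $>$ has the subterm
property on ground terms. Write $\min u=p(\bar m)$, where $p$ is a linear theory
term and $\bar m$ lists the outermost free-headed subterm occurrences. Let $a_i$
be the value of $m_i$. By monotonicity of $>$, we have $m_i=\min a_i$.

If $u=f(\bar u)$ is free, then $u=a_i$ for some $i$ by Lemma~\ref{lem:free}(b).
So $\min u$ is free-headed, and $\min u=f(\min\bar u)$ by
Lemma~\ref{lem:free}(a) and monotonicity. This implies (O1). If $u$ is a theory
value, each $m_i$ is a proper subterm of $\min u$, whence $a_i\prec u$. For
$\bar a\succ\bar v$, we have
$\min p(\bar v)\le p(\min\bar v)<p(\bar m)=\min u$. This is (O2).
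\end{proof}

We fix an admissible order. Ground literals $u\eq v$ and $u\noteq v$ are compared
as the multisets $\{u,v\}$ and $\{u,u,v,v\}$, and ground clauses as multisets of
literals. Between terms, literals, or clauses with variables, each of $\succ$
and $\succeq$ is defined to hold if it holds under every assignment.

An implementation may underapproximate these relations, which only allows more
inferences. For the order of Lemma~\ref{lem:order}, one test is available for
every $E$: If $u$ contains no theory symbols and $u>v$, then
$u\sigma\succ v\sigma$ for all substitutions $\sigma$. Indeed,
$\min(u\theta)=u(\min\theta)>v(\min\theta)\ge\min(v\theta)$ for all $\theta$.

\subsection{The Inference Rules}

The selection function selects some negative literals in each clause, subject
to one restriction: A variable of a selected literal must not occur below a
theory symbol in any other literal of the clause. A literal $L$ is
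\emph{eligible} in $C$ with respect to $\sigma$ if it is selected, or if nothing
is selected and no other literal $L'$ of $C$ satisfies $L'\sigma\succ L\sigma$.
\emph{Strict} eligibility is defined with $\succeq$ in place of $\succ$.

Premises are renamed apart. For a finite system $U$ of equations, $\CSU(U)$ is a
fixed complete set of $E$-unifiers. What we need is that every assignment
solving $U$ agrees, on the variables of the premises, with some
$\sigma\in\CSU(U)$ followed by an assignment.

\begin{definition}[Green positions]
A position $q$ of a clause $C$ is \emph{green} if
\begin{itemize}
\item $C|_q$ is free-headed; or
\item $q$ is exposed and $C|_q$ is theory-headed; or
\item $q$ is exposed and $C|_q$ is a variable that is covered in $C$.
\end{itemize}
\end{definition}

Superposition rewrites a set $P$ of green positions to a term $r$, from the
inside out. We describe this by two terms for each position $q$ of $C$. The term
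$C^\circ_q$ is $C|_q$ with its arguments replaced by
$C^\bullet_{q.1},\dots,C^\bullet_{q.n}$. The term $C^\bullet_q$ is $r$ if $q\in P$
and $C^\circ_q$ otherwise. Replacing each side $C|_q$ by $C^\bullet_q$ gives the
clause $C^\bullet$. If the positions in $P$ are parallel, then $C^\circ_q=C|_q$
for $q\in P$, and $C^\bullet$ is simply $C$ with $r$ at these positions. The rule
is
\[
\frac{\overbrace{D'\lor l\eq r}^{D}\qquad C}{(D'\lor C^\bullet)\sigma}\;\textsc{Sup}
\]
with the following conditions:
\begin{enumerate}
\item $P$ is a set of green positions of $C$, and
$\sigma\in\CSU\{l=C^\circ_q\mid q\in P\}$.
\item $l\sigma\not\preceq r\sigma$, and $l\eq r$ is strictly eligible in $D$ with
respect to $\sigma$.
\item $P$ contains a position in the side $u$ of a literal $u\deq v$ that is
eligible in $C$ with respect to $\sigma$ and satisfies $u\sigma\not\prec v\sigma$.
\item If $l\sigma$ is free-headed, so is $C|_q$ for every $q\in P$.
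\item If no variable of $C$ occurs below a theory symbol, then
$C\sigma\not\preceq D\sigma$, and the literal in condition~3 satisfies
$u\sigma\not\preceq v\sigma$ and is strictly eligible if it is positive.
\item If $C$ contains no theory symbol, $P$ is a singleton.
\end{enumerate}

Equality resolution and equality factoring take their usual form:
\[
\frac{C'\lor u\noteq v}{C'\sigma}\;\textsc{ERes}
\qquad\qquad
\frac{C'\lor u'\eq v'\lor u\eq v}{(C'\lor v\noteq v'\lor u\eq v')\sigma}\;\textsc{EFact}
\]
For \textsc{ERes}, $\sigma\in\CSU\{u=v\}$. For \textsc{EFact},
$\sigma\in\CSU\{u=u'\}$ and $u\sigma\not\preceq v\sigma$. In both rules, the last
literal of the premise must be eligible with respect to $\sigma$.

The \emph{theory congruence} rule stands in for superposition into a part of a
theory term:
\[
\frac{D'\lor l\eq r}{D'\lor k[l]\eq k[r]}\;\textsc{ThCong}
\]
Here $k\in\K$ has fresh variables, and $k[l]$ is $k$ with $l$ in place of $\Box$.
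The term $l$ must not be free-headed, $l\not\preceq r$ must hold, and $l\eq r$ must
be strictly eligible.

On clauses without theory symbols, syntactic most general unifiers are complete,
by Lemma~\ref{lem:free}(a) and (O1). The first three rules are then those of
standard superposition, and \textsc{ThCong} applies only if $l$ is a variable.
If $\K$ is finite and $E$-unification with free symbols is finitary, a finite
clause set admits only finitely many inferences. This is the case for Boolean
rings and abelian groups~\cite{BJS89}, for example. In general, the inferences
must be enumerated fairly.

\subsection{Rationale for the Inference Rules}

In the two examples below, $+$ is associative, commutative, and idempotent. The
order is induced, as in Lemma~\ref{lem:order}, by a Knuth--Bendix order with unit
weights and precedence $\cst c>\cst b>\cst a$.

\begin{example}
The clauses $\cst a+\cst b\eq\cst c$ and $\cst a+\cst c\noteq\cst c$ are
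$E$-unsatisfiable, and the only applicable rule is \textsc{ThCong}. It derives
$(\cst a+\cst b)+y\eq\cst c+y$. For $y\mapsto\cst a$, the orientation of the
premise is reversed: $\cst a+\cst b\succ\cst c$, but
$(\cst a+\cst b)+\cst a\prec\cst c+\cst a$. Accordingly, \textsc{Sup} uses the new
equation from right to left and derives $(\cst a+\cst b)+\cst a\noteq\cst c$.
Superposition with the first clause then gives $\cst c\noteq\cst c$, and
\textsc{ERes} gives $\bot$.
\end{example}

\begin{example}
Consider $\cst c\eq\cst b$ and $(\cst c+\cst a)+\cst c\noteq\cst b+\cst a$.
Rewriting either occurrence of $\cst c$ alone yields
$\cst a+\cst b+\cst c\noteq\cst a+\cst b$. This clause is larger than both
premises and is redundant in the sense of Section~\ref{ssec:redundancy}. The
calculus would therefore be incomplete if $P$ always had to be a singleton.
Rewriting both occurrences leads to $\bot$ by \textsc{ERes}.
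\end{example}

The third kind of green position permits inferences at variables. It is used
for terms such as $\cst f(x,\,x+y)$, where reducing the value of $x$ may enlarge
the second argument. By condition~4, such inferences never use a free-headed
$l$. We do not know whether they can be avoided altogether, nor whether the
restriction on selection is necessary.

\subsection{Soundness}

\begin{theorem}[Soundness]
Every model of $E$ and of the premises of an inference is a model of its
conclusion.
\end{theorem}
\begin{proof}
Only \textsc{Sup} needs an argument. Fix a valuation under which $D'\sigma$ is
false, so that $l\sigma$ and $r\sigma$ denote the same element. For $q\in P$, the
term $C^\circ_q\sigma$ denotes this element too. By induction on $C|_q$, the terms
$C|_q\sigma$, $C^\circ_q\sigma$, and $C^\bullet_q\sigma$ have the same denotation
at every position $q$. Hence $C^\bullet\sigma$ is true.
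\end{proof}

\subsection{The Redundancy Criterion}
\label{ssec:redundancy}

With ordinary entailment modulo $E$, a ground conclusion of \textsc{ThCong} would
be redundant whenever it exceeds its premise. As in Bentkamp et
al.~\cite{BBCW21}, we use a logic with less congruence. Ours keeps one kind of
rewriting below theory symbols, which we define first.

\begin{definition}[Replacement maps]
Let $s\succ t$ be values. Let $\tau(s)=t$, and let $\tau(u)=u$ for $u\ne s$. The
\emph{replacement maps} $\pi,\rho:\T\to\T$ of $(s,t)$ are given by
\begin{equation}\label{eq:maps}
\pi(g(\bar u))=g(\pi\bar u),\qquad
\pi(f(\bar u))=\tau(f(\rho\bar u)),\qquad
\rho(u)=\tau(\pi u)
\end{equation}
for theory symbols $g$ and free symbols $f$. For a position $q$, we let
$\rho_q=\pi$ if $q$ is covered and $\rho_q=\rho$ if $q$ is exposed.
\end{definition}

These maps are well defined modulo $E$. If we reinterpret each free symbol $f$
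in $\T$ as $\bar u\mapsto\tau(f(\tau\bar u))$, we still have a model of $E$, and
$\pi$ is the homomorphism from $\T$ into that model.

\begin{lemma}\label{lem:maps}
The replacement maps of $(s,t)$ have the following properties.
\begin{enumerate}
\item[\textup{(a)}] They agree on free values and fix every $u\prec s$. Moreover,
$\rho s=t$.
\item[\textup{(b)}] $\rho u\preceq\pi u\preceq u$. If $s$ is a green subvalue of
$u$, then $\rho u\prec u$.
\item[\textup{(c)}] $\pi\pi=\pi$ and $\rho\pi=\rho\rho=\rho$. If $s$ is free, it is
not in the range of $\pi$.
\item[\textup{(d)}] When a side of a literal is evaluated, exchanging the value at
a position $q$ for one with the same $\rho_q$-image does not change the
$\rho$-image of the result.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim holds because $\tau\tau=\tau$. The second follows by induction
on $u$, since children are smaller than their parent. In particular, the
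children of $s$ are fixed, so $\rho s=\tau s=t$.

(b) We use induction on $u$. By \eqref{eq:maps} and (a), $\pi u$ is obtained by
applying $\rho$ to the children of $u$ and then, if $u$ is free, applying $\tau$.
By (O1) or (O2), this does not increase $u$, and it decreases $u$ if some child
decreases. The case $u=s$ is covered by (a).

(c) We prove $\pi\pi u=\pi u$ and $\rho\rho u=\rho u$ by induction on $u$. If
$u=f(\bar u)$ is free, then $\pi u$ is either $t$ or $f(\rho\bar u)\ne s$. The
former is fixed by (a), the latter by the induction hypothesis. If
$u=p(\bar a)$ is a theory value with children $\bar a$, then
$\pi\pi u=p(\pi\pi\bar a)=p(\pi\bar a)=\pi u$. In both cases, $\rho u$ is either
$t$ or $\pi u\ne s$, and $\rho$ fixes these. Next,
$\rho\pi=\tau\pi\pi=\rho$. Finally, $\pi$ fixes its range, but $\pi s=t$ if $s$
is free.

(d) By \eqref{eq:maps}, both images of the value at a nonvariable position $q$
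are determined by the $\rho_{q.i}$-images of the values of its arguments.
\end{proof}

\begin{definition}[Weak interpretations]
A \emph{weak interpretation} is an equivalence relation $\sim$ on $\T$ that is
compatible with the free symbols. It is \emph{green up to $w$} if
$u\sim\rho u$ whenever $u\preceq w$ and $\rho$ is the replacement map of a pair
$s\succ t$ with $s\sim t$.
\end{definition}

Let $M$ be a set of ground clauses, and let $C$ be a nonempty ground clause with
greatest side $w$. We put $C\in\Red(M)$ if $C$ is true in every weak
interpretation that is green up to $w$ and satisfies $\{D\in M\mid D\prec C\}$.
Without theory symbols, this is the standard notion of a redundant ground clause.

For a clause set $N$, let $\Cl(N)=\G(N)\cup\Red(\G(N))$. Following Waldmann et
al.~\cite{WTRB20}, we fix a well-founded partial order $\sqsupset$ on clauses to
break ties.
\begin{itemize}
\item A clause $C$ is \emph{redundant} with respect to $N$ if each of its ground
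instances either lies in $\Red(\G(N))$ or is a ground instance of some $C'\in N$
with $C\sqsupset C'$.
\item An inference is \emph{redundant} with respect to $N$ if all ground instances
of its conclusion lie in $\Cl(N)$.
\end{itemize}
We call $N$ \emph{saturated} if all inferences from $N$ are redundant with respect
to $N$. The criterion for inferences is more conservative than the customary
one, which compares with the main premise. It covers provers that compute a
conclusion and then keep, simplify, or delete it.

\begin{lemma}\label{lem:red}
Let $M\subseteq M'$ be sets of ground clauses. Then $\Red(M)\subseteq\Red(M')$,
with equality if $M'\subseteq M\cup\Red(M')$.
\end{lemma}
\begin{proof}
The inclusion is immediate. For the converse, let $C\in\Red(M')$ have greatest
side $w$. Let $\sim$ be green up to $w$ and satisfy the clauses of $M$ below $C$.
It is also green up to every smaller value. By induction on $D$, it satisfies
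every $D\in M'$ below $C$, because $D\in M$ or $D\in\Red(M')$. Hence it
satisfies $C$.
\end{proof}

\subsection{Simplification Rules}

A clause is redundant if it contains an equation with $E$-equal sides, or two
literals that are complementary modulo $E$. Duplicate literals and disequations
with $E$-equal sides may be removed. A clause that is $E$-equal to
$C\sigma\lor C'$ is redundant in the presence of $C$, provided that $C'$ is
nonempty or that $\sqsupset$ breaks the tie in favor of $C$. Moreover, once all
\textsc{ThCong} conclusions for a literal have been derived, applying the rule to
the new literals is redundant, since theory contexts are closed under
composition.

Demodulation is possible even below theory symbols.

\begin{lemma}[Demodulation]
Suppose that $C|_q$ is $E$-equal to $l\sigma$, where $q$ is exposed or $C|_q$ is
free-headed. Let $C'$ be $C$ with $r\sigma$ at position $q$. If
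$l\sigma\succ r\sigma$, $C\succ(l\eq r)\sigma$, and $C\succ C'$, then $C$ is
redundant with respect to $\{C',\,l\eq r\}$.
\end{lemma}
\begin{proof}
Given $\theta$, take the replacement maps of $s=l\sigma\theta$ and
$t=r\sigma\theta$. By Lemma~\ref{lem:maps}(a), $\rho_q s=t=\rho_q t$. By
Lemma~\ref{lem:maps}(d), corresponding sides of $C\theta$ and $C'\theta$ have the
same $\rho$-image. None of them exceeds the greatest side $w$ of $C\theta$. So the
two clauses have the same truth value in every weak interpretation that is green
up to $w$ and satisfies $s\eq t$.
\end{proof}

If only free symbols lie above $q$, the condition $C\succ C'$ follows from (O1).

\section{Refutational Completeness}
\label{sec:completeness}

Until the main theorems, we fix a saturated clause set $N$ with $\bot\notin N$.
We construct a model of $E$ and $N$ in three steps:
\begin{enumerate}
\item We define a weak interpretation $\sim$ from $\G(N)$, adapting the model
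construction of Bachmair and Ganzinger~\cite{BG94}.
\item We use \textsc{ThCong} to show that $\sim$ is green up to $w$ as soon as the
clauses below $w$ are true, and that it is a congruence if all clauses are true.
\item We express replacement maps as \textsc{Sup} inferences and conclude that
there is no least false clause.
\end{enumerate}

\subsection{The Weak Ground Level}

For each clause in $\G(N)$, we fix an \emph{origin}: a clause $C\in N$ and an
assignment $\theta$ that yield it. A literal of the ground clause counts as
selected if the corresponding literal of $C$ is selected.

We define a normal form $\nf(s)\preceq s$ by recursion on $s$, writing $u\sim v$
for $\nf(u)=\nf(v)$. Suppose $\nf$ is defined below $s$. Let $s^*$ be the result
of replacing the children of $s$ by their normal forms. By (O1) and (O2),
$s^*\preceq s$. A \emph{candidate} for $s$ is a clause $D'\lor s\eq t$ in $\G(N)$
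such that
\begin{itemize}
\item nothing is selected in it, $s\eq t$ is a maximal literal, and $s\succ t$;
\item every literal of $D'$ that does not have $s$ as a side is false; and
\item every literal $s\eq t'$ of $D'$ satisfies $t'\not\sim t$.
\end{itemize}
By maximality, $s$ is not a side of a negative literal, and the last two
conditions involve only values below $s$. The last condition makes $s\eq t$
strictly maximal. Now let
\[
\nf(s)=
\begin{cases}
\nf(s^*)&\text{if }s^*\ne s,\\
\nf(t)&\text{if $s^*=s$ and $D'\lor s\eq t$ is the least candidate for $s$},\\
s&\text{if $s^*=s$ and $s$ has no candidate.}
\end{cases}
\]
In the second case, we say that the clause \emph{produces} $s\to t$.

\begin{lemma}\label{lem:nf}
\textup{(a)} The relation $\sim$ is a weak interpretation, and
$u\sim u^*\sim\nf(u)$ for all $u$.
\textup{(b)} If $D'\lor s\eq t$ produces $s\to t$, then $s\sim t$ and $D'$ is false.
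\textup{(c)} If $\nf(u)\ne u$, then some clause produces a rule $s\to t$ where $s$
is a green subvalue of $u$.
\end{lemma}
\begin{proof}
The definition gives $u\sim u^*$ and, by induction, $\nf(\nf(u))=\nf(u)$. In
particular, $f(\bar u)\sim f(\nf(\bar u))$ for free $f$. This proves (a). Part (b)
follows from the conditions on candidates. For (c), either a rule $u\to t$ is
produced, or some child of $u$ differs from its normal form and we use induction.
\end{proof}

Although $\sim$ need not be compatible with theory symbols, it allows us to
normalize all free values inside a theory term at once.

\begin{lemma}\label{lem:nu}
There is a map $\nu:\T\to\T$ that commutes with the theory symbols and satisfies
$\nu u=\nf(u)$ for free values and $\nu u=u^*$ for theory values. In particular,
$\nu u\sim u$ and $\nu u\preceq u$.
\end{lemma}
\begin{proof}
Reinterpret each free symbol $f$ in $\T$ as $\bar u\mapsto\nf(f(\bar u))$, and let
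$\nu$ be the homomorphism from $\T$ into this model of $E$. We use induction on
$u$. If $u=f(\bar u)$ is free, then $\nu u=\nf(f(\nu\bar u))=\nf(u)$ by
Lemma~\ref{lem:nf}(a). If $u=p(\bar a)$ is a theory value with children $\bar a$,
then $\nu u=p(\nu\bar a)=p(\nf(\bar a))=u^*$.
\end{proof}

\subsection{The Ground Level Modulo the Theory}

Let $p$ be a linear theory term and $\bar v$ a tuple of values for its variables.
Suppose that $v_i$ is a theory value and that $D'\lor v_i\eq t$ produces
$v_i\to t$. Let $\bar v'$ be $\bar v$ with $t$ as its $i$th component. We call
\[
D'\lor p(\bar v)\eq p(\bar v')
\]
an \emph{extension clause} for $p$ and $\bar v$.

\begin{lemma}\label{lem:ext}
Every extension clause lies in $\Cl(N)$.
\end{lemma}
\begin{proof}
Putting $\Box$ for the $i$th variable of $p$ gives a theory context. If it is
$E$-equal to $\Box$, the extension clause is the producing clause itself.
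Otherwise it is $E$-equal to an instance of some $k\in\K$. In the origin of the
producing clause, let $l\eq r$ be the literal corresponding to $v_i\eq t$. It is
strictly eligible, $l\not\preceq r$, and $l$ is not free-headed because $v_i$ is a
theory value. Thus \textsc{ThCong} applies with $k$, and the extension clause is a
ground instance of the conclusion. The claim follows from saturation.
\end{proof}

\begin{lemma}[Theory congruence]\label{lem:cong}
If all extension clauses for $p$ and tuples $\bar z\preceq\bar v$ are true, then
$p(\bar v)\sim p(\nf(\bar v))$.
\end{lemma}
\begin{proof}
We use induction on $\bar v$ and may assume $\nf(\bar v)\ne\bar v$. It suffices to
find $\bar v'\prec\bar v$ with $\nf(\bar v')=\nf(\bar v)$ and
$p(\bar v)\sim p(\bar v')$.

If $\nu\bar v\ne\bar v$, take $\bar v'=\nu\bar v$. By Lemma~\ref{lem:nu},
$p(\bar v)\sim\nu(p(\bar v))=p(\bar v')$.

Otherwise, choose $i$ with $\nf(v_i)\ne v_i$. Since $\nu v_i=v_i$,
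Lemma~\ref{lem:nu} shows that $v_i$ is a theory value with $v_i^*=v_i$. Hence some
clause $D'\lor v_i\eq t$ produces $v_i\to t$. The corresponding extension clause
$D'\lor p(\bar v)\eq p(\bar v')$ is true and $D'$ is false, so
$p(\bar v)\sim p(\bar v')$.
\end{proof}

The next lemma is the reason why free symbols need no congruence rule, even
below theory symbols. The extension clauses required to rewrite inside a value
are all strictly below that value.

\begin{lemma}\label{lem:green}
If all clauses of $\G(N)$ whose sides are smaller than $w$ are true, then $\sim$
is green up to $w$.
\end{lemma}
\begin{proof}
By induction on $w$, we may assume that $\sim$ is green up to every $w'\prec w$.
Consequently, all clauses of $\Cl(N)$ whose sides are smaller than $w$ are true.
Let $s\succ t$ and $s\sim t$. We must show $\rho w\sim w$. Since $\tau u\sim u$ for
all $u$, it is enough to show $\pi w\sim w$.

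If $w=f(\bar u)$ is free, then $\rho u_i\sim u_i$ for all $i$, and so
$\pi w\sim f(\rho\bar u)\sim w$.

Otherwise, let $w=p(\bar a)$ as in (O2). We have $\pi a_i=\rho a_i\sim a_i$ and
$\pi\bar a\preceq\bar a$. Consider an extension clause
$D'\lor p(\bar z)\eq p(\bar z')$ with $\bar z\preceq\pi\bar a$, in which $z_i$ is
rewritten. Since $z_i$ is a theory value and $a_i$ is free,
$\bar z'\prec\bar z\prec\bar a$. By (O2), both $p(\bar z)$ and $p(\bar z')$ are
smaller than $w$. The sides of $D'$ are at most $z_i\prec w$. So the clause is
true by Lemma~\ref{lem:ext}, and Lemma~\ref{lem:cong} yields
\[
\pi w=p(\pi\bar a)\sim p(\nf(\pi\bar a))=p(\nf(\bar a))=w^*\sim w.\qedhere
\]
\end{proof}

\begin{lemma}[Model transfer]\label{lem:transfer}
If all clauses of $\G(N)$ are true, then $N$ is $E$-satisfiable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:green}, $\sim$ is green up to every value, so all of $\Cl(N)$ is
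true. Lemmas~\ref{lem:ext} and~\ref{lem:cong} give
$g(\bar v)\sim g(\nf(\bar v))$ for every theory symbol $g$. Together with
Lemma~\ref{lem:nf}(a), this makes $\sim$ a congruence. Hence $\T/{\sim}$ is a model
of $E$ and $N$.
\end{proof}

\subsection{The Nonground Level}

A replacement map also acts inside the values of variables, where no inference
can reach. We imitate this part of its action by changing the assignment.

Let $C$ be a clause, let $l\eq r$ share no variables with $C$, and let $\theta$ be
an assignment with $s=l\theta\succ r\theta=t$. Using the replacement maps of
$(s,t)$, define $\theta'$ on the variables of $C$ by
\begin{equation}\label{eq:theta}
x\theta'=
\begin{cases}
\pi(x\theta)&\text{if $x$ is covered in $C$},\\
\rho(x\theta)&\text{otherwise},
\end{cases}
\end{equation}
and let it agree with $\theta$ elsewhere.

\begin{lemma}[Lifting]\label{lem:lift}
There is a set $P$ of green positions of $C$ such that $C^\circ_q\theta'=s$ for all
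$q\in P$ and $C^\bullet_q\theta'=\rho_q(C|_q\theta)$ for all positions $q$. If $s$ is
free, then $C|_q$ is free-headed for all $q\in P$.
\end{lemma}
\begin{proof}
Working from the leaves upward, put $q$ into $P$ if $q$ is green and
$C^\circ_q\theta'=s$. Then $C^\bullet_q\theta'$ equals $\tau(C^\circ_q\theta')$ at green
positions and $C^\circ_q\theta'$ at the others. We verify the equation by induction
on $u=C|_q$.
\begin{itemize}
\item If $u$ is a variable that is not covered in $C$, then $q$ is exposed and not
green, and $u\theta'=\rho(u\theta)$.
\item If $u$ is a variable covered in $C$, then $C^\circ_q\theta'=\pi(u\theta)$ by
definition. The same holds if $u$ is theory-headed, by the induction hypothesis
and \eqref{eq:maps}. In both cases, $q$ is green exactly if it is exposed, so
$C^\bullet_q\theta'=\rho_q(u\theta)$. If $s$ is free, then $q\notin P$ by
Lemma~\ref{lem:maps}(c).
\item If $u=f(\bar u)$ is free-headed, then $q$ is green and the arguments are
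exposed. Hence
$C^\bullet_q\theta'=\tau(f(\rho(\bar u\theta)))=\pi(u\theta)=\rho(u\theta)$.\qedhere
\end{itemize}
\end{proof}

In standard superposition, $C\theta'$ could not be larger than $C\theta$. Here it
can. The following proof turns this to our advantage: Unless $C\theta'$ is
smaller, the assignment $\theta'$ itself witnesses the order conditions of
\textsc{Sup}.

\begin{lemma}\label{lem:true}
All clauses of $\G(N)$ are true.
\end{lemma}
\begin{proof}
Otherwise, let $C\theta$ be the least false clause, with origin $C$ and $\theta$.
It is nonempty; let $w$ be its greatest side. By Lemma~\ref{lem:green}, $\sim$ is
green up to $w$. Hence every clause of $\Cl(N)$ below $C\theta$ is true. By
saturation, it suffices to find an inference from $N$ whose conclusion has a
false ground instance below $C\theta$.

Let $L=(u\deq v)$ be a selected literal of $C$ if there is one, and otherwise a
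literal for which $L\theta$ is maximal. Assume $u\theta\succeq v\theta$.

\medskip\noindent
\textsc{Case 1:} $L$ is negative and $u\theta=v\theta$. Then \textsc{ERes}
applies, and its conclusion has the instance obtained by removing $L\theta$ from
$C\theta$. This instance is false and smaller.

\medskip\noindent
\textsc{Case 2:} $L$ is positive, and $C$ has another literal $u'\eq v'$ with
$u'\theta=u\theta$ and $v'\theta\sim v\theta$. Since $L\theta$ is false and maximal,
$u\theta\succ v\theta\succeq v'\theta$. Then \textsc{EFact} applies, and its
conclusion has the instance obtained by replacing $L\theta$ with
$v\theta\noteq v'\theta$. Again, this instance is false and smaller.

\medskip\noindent
\textsc{Case 3:} Neither case applies. Then $u\theta\succ v\theta$, and $L\theta$ is
strictly maximal if it is positive.

\smallskip\noindent\emph{The side premise.}
We claim that some clause produces a rule $s\to t$ such that $s$ is a green
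subvalue of $u\theta$ and $(s\eq t)\prec L\theta$. If $L$ is negative, then
$\nf(u\theta)=\nf(v\theta)\prec u\theta$, and Lemma~\ref{lem:nf}(c) applies. If $L$
is positive and $(u\theta)^*\ne u\theta$, the same lemma applies to a child of
$u\theta$. If $L$ is positive and $(u\theta)^*=u\theta$, note that $C\theta$ is a
candidate for $u\theta$. The least candidate therefore produces $u\theta\to t$ with
$t\preceq v\theta$, and $t\ne v\theta$ because $L\theta$ is false. This proves the
claim.

Let $D=D'\lor l\eq r$ be the origin of the producing clause, renamed apart from
$C$. Extend $\theta$ so that $D\theta$ is that clause, with $l\theta=s$ and
$r\theta=t$. Then $D\theta\prec C\theta$. Take $\theta'$ from \eqref{eq:theta} and
$P$ from Lemma~\ref{lem:lift}. Since $\theta'$ solves the equations
$l=C^\circ_q$ for $q\in P$, it is an instance of some $\sigma$ in their complete set
of unifiers. Conditions~1 and~4 of \textsc{Sup} hold by Lemma~\ref{lem:lift}, and
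condition~2 holds because $D\theta'=D\theta$ produces $s\to t$.

\smallskip\noindent\emph{The conclusion.}
By Lemma~\ref{lem:lift}, the clause $(D'\lor C^\bullet)\sigma$ has the ground
instance
\[
D'\theta\lor\rho(C\theta),
\]
where $\rho$ is applied to every side. This instance is false, because $D'\theta$
is false and $\sim$ is green up to $w$. It is also smaller than $C\theta$. Indeed,
by Lemma~\ref{lem:maps}(b), $\rho$ increases no literal and decreases $L\theta$,
and all literals of $D'\theta$ are smaller than $L\theta$. It remains to check
conditions 3, 5, and~6.

\smallskip\noindent\emph{Condition 3.}
For a set $V$ of variables of $C$, let $\theta_V$ agree with $\theta'$ on $V$ and
with $\theta$ elsewhere. By Lemma~\ref{lem:maps}(c) and~(d), corresponding sides
of $C\theta_V$ and $C\theta$ have the same $\rho$-image. If $C\theta_V$ were smaller
than $C\theta$, its sides would be at most $w$. It would then be false, like
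$C\theta$, contradicting minimality. Therefore
\begin{equation}\label{eq:notsmaller}
C\theta_V\succeq C\theta\quad\text{for every }V.
\end{equation}

Suppose first that nothing is selected, so that $w=u\theta$. By
\eqref{eq:notsmaller} for the set of all variables, the greatest side of
$C\theta'$ is at least $w$. On the other hand, a side $z$ of $C$ containing no
position of $P$ satisfies $z\theta'=\rho(z\theta)$ by Lemma~\ref{lem:lift}. This
value is smaller than $w$, since $z\theta\preceq w$ and $\rho w\prec w$. Hence a
greatest side of a maximal literal of $C\theta'$ comes from a side of $C$ that
contains a position of $P$. This gives condition~3.

Now suppose that $L$ is selected, and let $V$ be its set of variables. In the
other literals, these variables lie below free symbols only. By (O1), those
literals do not increase when $\theta$ is changed to $\theta_V$. So
\eqref{eq:notsmaller} implies $L\theta'\succeq L\theta$, and the greater side of
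$L\theta'$ is at least $u\theta$. A side of $L$ containing no position of $P$ has
the $\theta'$-value $\rho(u\theta)$ or $\rho(v\theta)$, both of which are smaller
than $u\theta$. Condition~3 follows again.

\smallskip\noindent\emph{Condition 5.}
Suppose that no variable of $C$ occurs below a theory symbol. Since
$x\theta'\preceq x\theta$ for all $x$, (O1) and \eqref{eq:notsmaller} force
$\theta'=\theta$. As $\rho(u\theta)\ne u\theta$, the side $u$ contains a position of
$P$. The literal $L$ and the inequality $D\theta\prec C\theta$ then witness
conditions 3 and~5.

\smallskip\noindent\emph{Condition 6.}
If $C$ contains no theory symbol, we use a simpler inference instead. We have
just seen that $\theta'=\theta$ and that $u$ contains a position of $P$. Let $q$ be
an innermost such position. Then $C|_q$ is free-headed and $C|_q\theta=s$. The set
$\{q\}$ and a unifier in $\CSU\{l=C|_q\}$ of which $\theta$ is an instance satisfy
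all six conditions. The conclusion has the instance consisting of $D'\theta$ and
$C\theta$ with $t$ in place of $s$ at $q$. This instance is false by
Lemma~\ref{lem:nf} and smaller than $C\theta$ by (O1).
\end{proof}

\begin{theorem}[Static refutational completeness]\label{thm:static}
Let $E$ be any equational theory that does not entail $x\eq y$. For every context
basis, every admissible order, and every selection function obeying the stated
restriction, a saturated clause set is $E$-unsatisfiable if and only if it
contains $\bot$.
\end{theorem}
\begin{proof}
A saturated set without $\bot$ is $E$-satisfiable by Lemmas~\ref{lem:true}
and~\ref{lem:transfer}. The other direction is trivial.
\end{proof}

The parameters exist for every $E$: We may take all theory contexts, an order
from Lemma~\ref{lem:order}, and the empty selection.

We finish with provers that delete clauses as they run. A \emph{derivation} is a
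finite or infinite sequence $(N_i)_i$ of clause sets in which every clause of
$N_i\setminus N_{i+1}$ is redundant with respect to $N_{i+1}$. It is \emph{fair} if
every inference from $N_\infty=\bigcup_i\bigcap_{j\ge i}N_j$ is redundant with
respect to some $N_i$. The argument follows the usual pattern
\cite{BG94,WTRB20}.

\begin{theorem}[Dynamic refutational completeness]
Under the assumptions of Theorem~\ref{thm:static}, if $(N_i)_i$ is a fair
derivation and $N_0$ is $E$-unsatisfiable, then $\bot\in N_i$ for some $i$.
\end{theorem}
\begin{proof}
Let $M=\G(N_\infty)$ and $M'=\G(\bigcup_i N_i)$. Given
$D\in M'\setminus\Red(M')$, choose a $\sqsupset$-minimal clause in $\bigcup_i N_i$
that has $D$ as an instance. This clause is never redundant, so it persists.
Thus $M'\subseteq M\cup\Red(M')$, and Lemma~\ref{lem:red} gives
$\Cl(N_i)\subseteq\Cl(N_\infty)$ for all $i$. By fairness, $N_\infty$ is saturated.

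If $\bot\notin N_\infty$, then Lemma~\ref{lem:true} and the proof of
Lemma~\ref{lem:transfer} provide a congruence on $\T$ that makes $\Cl(N_\infty)$
true. This set includes $\G(N_0)$, so $N_0$ would be $E$-satisfiable.
\end{proof}

\section{Discussion and Related Work}

Our closest model is the nonpurifying calculus of Bentkamp et al.~\cite{BBCW21}.
Green positions, a separate congruence rule, a weakened logic for redundancy,
limited inferences at variables, and a restriction on selection all have
counterparts there. Their weak logic arises from a bijective encoding of ground
terms, which lets them invoke first-order completeness. Here, equating two free
values can merge or erase parts of the surrounding theory term. We therefore use
replacement maps instead of an encoding, and we interleave the model transfer
with the main induction. The subsequent $\lambda$-superposition calculus
\cite{BBTVW21} works modulo $\beta\eta$-conversion, a specific congruence that
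also lacks a ground-total simplification order.

The \textsc{ThCong} rule generalizes the extended rules of Peterson and
Stickel~\cite{PS81}. The need to protect extensions from deletion is well known
from AC superposition~\cite{Wer92,BG95}. Wertz~\cite{Wer92},
Vigneron~\cite{Vig96}, and Kim and Lynch~\cite{KL21} treat classes of theories
for which a compatible order is given. Vigneron, Kim and Lynch, and Nieuwenhuis
and Rubio~\cite{NR97} also employ constraints, which we do not consider.
Rewriting several occurrences in one inference goes back at least to
Benanav~\cite{Ben90}. Waldmann~\cite{Wal24} uses it, as we do, because rewriting a
single occurrence might not decrease a clause.

Among approaches to theories without a compatible order, March\'e's normalized
rewriting~\cite{Mar96} and Stuber's theory superposition~\cite{Stu00} start from a
convergent presentation. The order of Lemma~\ref{lem:order} shares their idea of
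comparing normal forms, but it needs no finite presentation. The calculi for
cancellative abelian monoids~\cite{Wal02} and abelian groups~\cite{GN04} exploit
much more structure than ours and obtain more specific rules. Han and
Lynch~\cite{HL26} recently studied superposition modulo a model of the ground
part of a problem, given by a convergent ground rewrite system.

Bofill et al.~\cite{BGNR03} prove ordered paramodulation complete without any
monotonicity, and Bofill and Rubio~\cite{BR13} add a form of simplification. For
the empty theory, their assumptions on the order are weaker than ours. We keep
monotonicity for free symbols and for one presentation of each theory value.
Lemma~\ref{lem:order} shows that this much can be had modulo every theory, and it
suffices for the restriction to maximal sides.

\section{Conclusion}

We have shown that any equational theory can be built into superposition,
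whether or not it admits a ground-total reduction order. The theory enters the
calculus through its unification problems, a context basis, and an admissible
order, which always exists. The price consists of a congruence rule for the
theory symbols, rewriting at several positions at once, some inferences at
variables, and a restriction on selection. Natural next steps are to determine
whether the last two can be dropped and to postpone $E$-unification by means of
constraints.

\begin{thebibliography}{99}
\small

\bibitem{BS98}
F.~Baader and K.~U. Schulz.
Combination of constraint solvers for free and quasi-free structures.
\emph{Theor. Comput. Sci.}, 192(1), 1998.

\bibitem{BG94}
L.~Bachmair and H.~Ganzinger.
Rewrite-based equational theorem proving with selection and simplification.
\emph{J. Log. Comput.}, 4(3):217--247, 1994.

\bibitem{BG95}
L.~Bachmair and H.~Ganzinger.
Associative-commutative superposition.
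In \emph{CTRS-94}, LNCS 968. Springer, 1995.

\bibitem{Ben90}
D.~Benanav.
Simultaneous paramodulation.
In \emph{CADE-10}, LNCS 449. Springer, 1990.

\bibitem{BBCW21}
A.~Bentkamp, J.~Blanchette, S.~Cruanes, and U.~Waldmann.
Superposition for lambda-free higher-order logic.
\emph{Log. Meth. Comput. Sci.}, 17(2), 2021. arXiv:2005.02094.

\bibitem{BBTVW21}
A.~Bentkamp, J.~Blanchette, S.~Tourret, P.~Vukmirovi\'c, and U.~Waldmann.
Superposition with lambdas.
\emph{J. Autom. Reason.}, 65, 2021. arXiv:2102.00453.

\bibitem{BGNR03}
M.~Bofill, G.~Godoy, R.~Nieuwenhuis, and A.~Rubio.
Paramodulation and Knuth--Bendix completion with nontotal and nonmonotonic
orderings.
\emph{J. Autom. Reason.}, 30(1), 2003. Preliminary version in \emph{LICS 1999}.

\bibitem{BR13}
M.~Bofill and A.~Rubio.
Paramodulation with non-monotonic orderings and simplification.
\emph{J. Autom. Reason.}, 50(1):51--98, 2013.

\bibitem{BJS89}
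A.~Boudet, J.-P. Jouannaud, and M.~Schmidt-Schau{\ss}.
Unification in Boolean rings and abelian groups.
\emph{J. Symb. Comput.}, 8(5), 1989.

\bibitem{GN04}
G.~Godoy and R.~Nieuwenhuis.
Superposition with completely built-in abelian groups.
\emph{J. Symb. Comput.}, 37(1), 2004.

\bibitem{HL26}
K.~Han and C.~Lynch.
Dynamic E-unification.
arXiv:2606.10263, 2026.

\bibitem{KL21}
D.~Kim and C.~Lynch.
Equational theorem proving modulo.
In \emph{CADE-28}, LNCS 12699. Springer, 2021.

\bibitem{Mar96}
C.~March\'e.
Normalized rewriting: An alternative to rewriting modulo a set of equations.
\emph{J. Symb. Comput.}, 21(3), 1996.

\bibitem{NR97}
R.~Nieuwenhuis and A.~Rubio.
Paramodulation with built-in AC-theories and symbolic constraints.
\emph{J. Symb. Comput.}, 23(1), 1997.

\bibitem{PS81}
G.~E. Peterson and M.~E. Stickel.
Complete sets of reductions for some equational theories.
\emph{J. ACM}, 28(2), 1981.

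\bibitem{Plo72}
G.~D. Plotkin.
Building-in equational theories.
In \emph{Machine Intelligence}, volume~7. Edinburgh University Press, 1972.

\bibitem{Stu00}
J.~Stuber.
Deriving theory superposition calculi from convergent term rewriting systems.
In \emph{RTA 2000}, LNCS 1833. Springer, 2000.

\bibitem{Vig96}
L.~Vigneron.
Positive deduction modulo regular theories.
In \emph{CSL '95}, LNCS 1092. Springer, 1996.

\bibitem{Wal02}
U.~Waldmann.
Cancellative abelian monoids and related structures in refutational theorem
proving (Part~I).
\emph{J. Symb. Comput.}, 33(6), 2002.

\bibitem{Wal24}
U.~Waldmann.
On the (in-)completeness of destructive equality resolution in the superposition
calculus.
In \emph{IJCAR 2024}. Springer, 2024. arXiv:2405.03367.

\bibitem{WTRB20}
U.~Waldmann, S.~Tourret, S.~Robillard, and J.~Blanchette.
A comprehensive framework for saturation theorem proving.
In \emph{IJCAR 2020, Part I}, LNCS 12166, pages 316--334. Springer, 2020.

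\bibitem{Wer92}
U.~Wertz.
First-order theorem proving modulo equations.
Technical Report MPI-I-92-216, Max-Planck-Institut f\"ur Informatik, 1992.

\end{thebibliography}
\end{document}
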